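# A short proof of the Hodge theorem for negatively curved Kähler manifolds of finite volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yeganefar computed the $L^2$ harmonic forms of a complete finite-volume Kähler manifold of pinched negative curvature outside the three middle degrees. We give a short proof that works in every degree. It rests on one identity: when the weight is a Kähler potential, the Lefschetz operator shifts the weighted Hodge Laplacian by a constant.

## 1. Introduction

Let $(M,g,J)$ be a connected complete Kähler manifold of real dimension $2m$, with finite volume and sectional curvature $-b^2\le K\le -a^2<0$. Let $\mathcal H^k$ be the space of closed and coclosed real $L^2$ forms of degree $k$. Taking the de Rham class and taking the orthogonal projection define natural maps
$$j_k:\mathcal H^k\to H^k(M),\qquad p_k:H^k_c(M)\to\mathcal H^k .$$

**Theorem.** *These maps induce isomorphisms*
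$$
\mathcal H^k\simeq
\begin{cases}
H^k(M), & k<m,\\
\operatorname{Im}\big(H^m_c(M)\to H^m(M)\big), & k=m,\\
H^k_c(M), & k>m.
\end{cases}
$$

### Previous results

Zucker [Z] proved this for complex hyperbolic quotients. Lott [L] proved that $\mathcal H^k$ is finite dimensional, without the Kähler assumption. Yeganefar [Y1] proved the statement, also without the Kähler assumption, when $ma>(m-1)b$.

For arbitrary pinching, the main theorem of [Y2] gives the isomorphisms for $|k-m|\ge2$, an injection $\mathcal H^{m-1}\to H^{m-1}(M)$, and a surjection $H_c^{m+1}(M)\to\mathcal H^{m+1}$. The remaining assertions of the Theorem are conjectured there. All comparisons with [Y2] refer to its arXiv version, the only one I have consulted.

I know of no other proof for arbitrary pinching. The proof in [Y2] has three stages:

1. It excludes zero from the essential spectrum, using Gromov's estimate for Kähler hyperbolic manifolds [G] and Lott's theorem.
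2. It invokes an exact sequence involving the $L^2$-cohomology of the ends, with boundary conditions.
3. It constructs a complete Kähler metric on each end that sends the boundary to infinity, computes its asymptotics, extends forms, and applies Gromov's theorem again.

Bei and Piazza [BP] use a similar completion for the $L^2$ Dolbeault groups.

### What is new

The proof below uses none of these three stages. It deduces the Theorem from the following statement.

**Proposition.** *Let $k<m$, and let $\beta$ be a smooth $k$-form on $M$ with $d\beta\in L^2$. Then $\beta$ differs from a smooth $L^2$ form by an exact form.*

Integration along the cusps makes $\beta$ square integrable for some exponential weight $e^{-N\rho}$. A single inequality (Lemma 1) then lowers $N$ to $N-1$, and we repeat until $N=0$. The argument proves the full theorem of [Y2] and, with no further analysis, the cases conjectured there. Finite dimensionality is a consequence rather than an input.

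Several ideas are borrowed. The plurisubharmonicity of Busemann functions goes back to Greene–Wu and Siu–Yau (see [SY]). Potentials with bounded gradient come from Donnelly–Fefferman [DF], and Gromov [G] derives a spectral gap from the commutation of the Laplacian with the Lefschetz operator. Weighted Hodge Laplacians are studied in [Bu], and on Kähler manifolds in [MW]. The step that lowers the weight is an Agmon estimate [A]; compare also [BC].

### Standard facts used

We use local elliptic regularity, Poincaré duality $H^k(M)\simeq H_c^{2m-k}(M)^*$, and the following three facts.

**(F1) Cusps** [E, HI]. If $M$ is noncompact, it has a $C^2$ exhaustion function $r$ (proper and bounded below) such that, outside a compact set,
$$|dr|=1,\qquad a\,(g-dr\otimes dr)\le-\operatorname{Hess}r\le b\,(g-dr\otimes dr).$$
On each of the finitely many cusps, $-r$ is the Busemann function, and the inequalities are the Hessian comparison theorem for horospheres.

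**(F2) Smoothing** [H, Ch. 2]. Smooth functions are dense in $C^2(M)$ for the strong Whitney topology. In particular, a $C^2$ function can be approximated uniformly, together with its gradient and Hessian, by smooth functions.

**(F3) Kähler identities** [GH, Ch. 0, §7]. For a Kähler metric with form $\omega$, let $L=\omega\wedge\cdot$ and let $\Lambda$ be its pointwise adjoint. Then $L$ commutes with the Hodge Laplacian $\Delta$, and $\Lambda L=L\Lambda+(m-k)$ on $k$-forms.

## 2. The weight

If $M$ is compact, the Theorem is Hodge's theorem and the Proposition is trivial. Assume from now on that $M$ is noncompact. The letter $C$ denotes positive constants that may change from one occurrence to the next.

Put $d^cf=-df\circ J$, so that $dd^c=2i\partial\bar\partial$. For any Kähler metric, with form $\omega=\langle J\cdot,\cdot\rangle$, we have
$$\iota_{\nabla f}\,\omega=d^cf,\qquad dd^cf(v,Jv)=\operatorname{Hess}f(v,v)+\operatorname{Hess}f(Jv,Jv).\tag{1}$$
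Outside a compact set, $dr(v)^2+dr(Jv)^2\le|v|_g^2$, so (F1) gives
$$a|v|_g^2\le-dd^cr(v,Jv)\le2b|v|_g^2 .$$
By (F2), there is therefore a smooth exhaustion function $\rho$ such that, outside a compact set,
$$C^{-1}\le|d\rho|_g\le C,\qquad|\operatorname{Hess}_g\rho|_g\le C,\qquad C^{-1}|v|_g^2\le-dd^c\rho(v,Jv)\le C|v|_g^2.\tag{2}$$

Choose a Riemannian metric $h$ on $M$ which, outside a compact set, is the Kähler metric with form
$$\omega=-dd^c\rho.\tag{3}$$
By (2), $C^{-1}g\le h\le Cg$. Hence **$g$ and $h$ have the same $L^2$ forms**.

Replacing $(\rho,h)$ by $(\varepsilon\rho,\varepsilon h)$ preserves (3) and multiplies $|d\rho|_h^2$ by $\varepsilon$. We may thus assume $|d\rho|_h\le1$. After subtracting a constant from $\rho$, we may also assume that $\min\rho<-1$ and that (2) and (3) hold on $U=\{\rho>-1\}$.

In Sections 2 and 3, norms, gradients and adjoints refer to $h$ unless marked otherwise. For $N\ge0$, let $L^2_N$ be the Hilbert space of forms with norm
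$$\|u\|_N^2=\int_M|u|^2e^{-N\rho}\,dV .$$
Since $\rho$ is bounded below, $L^2=L^2_0\subset L^2_N$. If $\delta$ is the usual codifferential, the formal adjoint of $d$ in $L^2_N$ is $\delta_N=\delta+N\iota_{\nabla\rho}$.

**Lemma 1.** *If $k<m$ and $v$ is a Lipschitz $k$-form with compact support in $U$, then*
$$N\|v\|_N^2\le\|(d+\delta_N)v\|_N^2 .$$

*Proof.* By mollification we may assume that $v$ is smooth. Cartan's formula gives
$$\Delta_N:=(d+\delta_N)^2=\Delta+N\mathcal L_{\nabla\rho},$$
where $\mathcal L$ is the Lie derivative. On $U$ we have $\mathcal L_{\nabla\rho}\,\omega=dd^c\rho=-\omega$, by (1) and (3). Since $\Delta$ commutes with $L$, it follows that
$$\Delta_NL=L(\Delta_N-N).\tag{4}$$
Taking formal adjoints in $L_N^2$ gives $\Lambda\Delta_N=(\Delta_N-N)\Lambda$. Hence $\Delta_N$ commutes with $P=\Lambda L$.

On $k$-forms, $P=L\Lambda+(m-k)$ is pointwise positive definite, and its eigenvalues depend only on $m$ and $k$. So $P^{-1/2}$ is a polynomial in $P$ with constant coefficients, and it also commutes with $\Delta_N$. The operator $T=LP^{-1/2}$ is then a pointwise isometry into the $(k+2)$-forms, and $\Delta_NT=T(\Delta_N-N)$. Therefore
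$$0\le\langle\Delta_NTv,Tv\rangle_N=\langle(\Delta_N-N)v,v\rangle_N=\|(d+\delta_N)v\|_N^2-N\|v\|_N^2.\qquad\square$$

## 3. Proof of the Proposition

For smooth forms, write $u\sim u'$ if $u-u'$ is the differential of a smooth form. In degree zero this means $u=u'$. We need a classical observation of de Rham (see [C, §1]).

**Lemma 2.** *Fix any Riemannian metric and any smooth positive weight on $M$. In the resulting $L^2$ space, let $d^*$ be the formal adjoint of $d$, and let $\Pi$ be the orthogonal projection onto $(dC_c^\infty)^\perp$. If $u$ is smooth and square integrable, then $\Pi u$ is smooth, $d^*\Pi u=0$, and $\Pi u\sim u$.*

*Proof.* We have $u-\Pi u=\lim d\gamma_i$ with $\gamma_i\in C_c^\infty$. Thus $d\Pi u=du$ and $d^*\Pi u=0$ weakly, and $\Pi u$ is smooth because $d+d^*$ is elliptic. For every closed compactly supported $\varphi$ of complementary degree,
$$\int_M(u-\Pi u)\wedge\varphi=\lim\int_Md\gamma_i\wedge\varphi=0 .$$
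By Poincaré duality, the closed form $u-\Pi u$ is exact. $\square$

Now let $\beta$ be as in the Proposition.

**Step 1. There are an integer $N\ge0$ and a form $u\sim\beta$ in $L^2_N$.**

The flow of $X=\nabla^g\rho/|d\rho|_g^2$ identifies $U$ with $(-1,\infty)\times\Sigma$, where $\Sigma=\{\rho=0\}$ is compact, $\rho$ is the first coordinate $t$, and $X=\partial_t$. Let $g_0$ be the $t$-invariant metric on $U$ that agrees with $g$ along $\Sigma$, and write its volume element as $dt\,d\mu$. By (2), $\nabla^gX$ is bounded, so $-Cg\le\mathcal L_Xg\le Cg$. Integrating, we obtain
$$e^{-Ct}g_0\le g\le e^{Ct}g_0\qquad(t\ge0).\tag{5}$$

Using a cutoff in $-1<t<0$, choose a smooth form $\gamma$ on $M$ equal to $\int_0^t(\iota_X\beta)(s)\,ds$ for $t\ge0$. Put $u=\beta-d\gamma$. For $t\ge0$ we have $\iota_Xu=0$, so Cartan's formula gives $\partial_tu=\iota_Xd\beta$. Integrate this in $t$, and use Cauchy–Schwarz, (5) and $d\beta\in L^2$:
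$$\int_\Sigma|u(t)|_{g_0}^2\,d\mu\le C+Ct\int_0^t\!\!\int_\Sigma|d\beta|_{g_0}^2\,d\mu\,ds\le Ce^{Ct}.$$
By (5) again, $u\in L^2_N$ for all large $N$.

**Step 2. If $N\ge1$ and some $u\sim\beta$ lies in $L^2_N$, then some $u\sim\beta$ lies in $L^2_{N-1}$.**

By Lemma 2, applied in $L_N^2$, we may assume $\delta_Nu=0$. For $R>0$ put
$$f=\max\big\{0,\ \min(e^{\rho/2}-1,\ R-\rho/2)\big\}.$$
This Lipschitz function has compact support in $U$, and $0\le f\le e^{\rho/2}$. Since $|d\rho|\le1$, it satisfies $|df|\le\frac12(1+f)$ almost everywhere. We have
$$(d+\delta_N)(fu)=f\,d\beta+\big(df\wedge u-\iota_{\nabla f}u\big),$$
and the term in parentheses has pointwise norm $|df|\,|u|$. Since $N\ge1$, Lemma 1 gives
$$\|fu\|_N\le\|(d+\delta_N)(fu)\|_N\le\|d\beta\|_{N-1}+\tfrac12\|u\|_N+\tfrac12\|fu\|_N .$$
Thus $\|fu\|_N\le2\|d\beta\|_{N-1}+\|u\|_N$, a finite bound independent of $R$.

As $R\to\infty$, $f$ increases to $\max(0,e^{\rho/2}-1)$. By monotone convergence, $e^{\rho/2}u\in L^2_N$, which means $u\in L^2_{N-1}$.

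Starting from Step 1 and applying Step 2 finitely many times, we obtain $u\sim\beta$ in $L^2_0=L^2$. $\square$

## 4. Proof of the Theorem

We now use the original metric $g$, with no weight. In particular, $\Pi$ is the projection of Lemma 2 for this metric.

**The map $j_k$ is surjective for $k<m$.** By the Proposition, every class in $H^k(M)$ has a smooth $L^2$ representative $u$. By Lemma 2, $\Pi u$ lies in $\mathcal H^k$ and represents the same class.

**The map $j_k$ is injective for $k\le m$.** This is clear for $k=0$. Otherwise, suppose that $\alpha\in\mathcal H^k$ and $\alpha=d\beta$. Since $\beta$ has degree $k-1<m$, the Proposition allows us to take $\beta\in L^2$. Choose $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, and put $\chi_R=\chi(\rho/R)$. Then $\chi_R$ has compact support and $|d\chi_R|\le C/R$, so $d(\chi_R\beta)\to\alpha$ in $L^2$. As $\alpha$ is coclosed,
$$\|\alpha\|^2=\lim_{R\to\infty}\langle\alpha,d(\chi_R\beta)\rangle=0 .$$

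**Duality.** The manifold $M$ deformation retracts onto the compact manifold with boundary $\{\rho\le0\}$, so its cohomology is finite dimensional. Let $k\le m$. By injectivity of $j_k$, the space $\mathcal H^k$ is finite dimensional. The Hodge star maps it isomorphically onto $\mathcal H^{2m-k}$, so these two spaces are dual under the pairing $\int_M\alpha\wedge\alpha'$.

For $\alpha\in\mathcal H^k$ and a closed compactly supported $(2m-k)$-form $\varphi$,
$$\int_M\alpha\wedge\varphi=\langle*\alpha,\varphi\rangle=\langle*\alpha,p_{2m-k}[\varphi]\rangle=\int_M\alpha\wedge p_{2m-k}[\varphi].$$
Thus $p_{2m-k}$ is the transpose of $j_k$ under Poincaré duality. Consequently $p_\ell$ is bijective for $\ell>m$, and $p_m$ is surjective.

**The middle degree.** Let $\varphi$ be a closed compactly supported $m$-form. Then $\Pi\varphi\in\mathcal H^m$, and $\varphi-\Pi\varphi$ lies in $\overline{dC_c^\infty}$, which is orthogonal to $\mathcal H^m$. Hence $p_m[\varphi]=\Pi\varphi\sim\varphi$. So the composition
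$$H_c^m(M)\xrightarrow{\ p_m\ }\mathcal H^m\xrightarrow{\ j_m\ }H^m(M)$$
is the natural map. Since $p_m$ is surjective and $j_m$ is injective, $j_m$ identifies $\mathcal H^m$ with the image of this map. $\blacksquare$

**Remark.** Curvature and volume were used only to obtain (2). The Theorem therefore holds for every complete Kähler manifold with a smooth exhaustion function satisfying (2) outside a compact set.

## References

[A] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*, Mathematical Notes 29, Princeton Univ. Press, 1982.

[BP] F. Bei and P. Piazza, *On the $L^2$-$\bar\partial$-cohomology of certain complete Kähler metrics*, arXiv:1509.06174.

[BC] B. Berndtsson and P. Charpentier, *A Sobolev mapping property of the Bergman kernel*, Math. Z. 235 (2000), 1–10.

[Bu] E. Bueler, *The heat kernel weighted Hodge Laplacian on noncompact manifolds*, Trans. Amer. Math. Soc. 351 (1999), 683–713.

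[C] G. Carron, *$L^2$ harmonics forms on non compact manifolds*, arXiv:0704.3194.

[DF] H. Donnelly and C. Fefferman, *$L^2$-cohomology and index theorem for the Bergman metric*, Ann. of Math. 118 (1983), 593–618.

[E] P. Eberlein, *Lattices in spaces of nonpositive curvature*, Ann. of Math. 111 (1980), 435–476.

[GH] P. Griffiths and J. Harris, *Principles of Algebraic Geometry*, Wiley, 1978.

[G] M. Gromov, *Kähler hyperbolicity and $L_2$-Hodge theory*, J. Differential Geom. 33 (1991), 263–292.

[HI] E. Heintze and H.-C. Im Hof, *Geometry of horospheres*, J. Differential Geom. 12 (1977), 481–491.

[H] M. Hirsch, *Differential Topology*, Springer, 1976.

[L] J. Lott, *On the spectrum of a finite-volume negatively-curved manifold*, Amer. J. Math. 123 (2001), 185–205.

[MW] O. Munteanu and J. Wang, *Kähler manifolds with real holomorphic vector fields*, arXiv:1501.00940.

[SY] Y.-T. Siu and S.-T. Yau, *Compactification of negatively curved complete Kähler manifolds of finite volume*, in Seminar on Differential Geometry, Ann. of Math. Stud. 102 (1982), 363–380.

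[Y1] N. Yeganefar, *Sur la $L^2$-cohomologie des variétés à courbure négative*, Duke Math. J. 122 (2004); arXiv:math/0207111.

[Y2] N. Yeganefar, *$L^2$-cohomology of negatively curved Kähler manifolds of finite volume*, arXiv:math/0402056 (February 2004). Journal version: Geom. Funct. Anal. 15 (2005).

[Z] S. Zucker, *$L_2$ cohomology of warped products and arithmetic groups*, Invent. Math. 70 (1982), 169–218.
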